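\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\ev}{\operatorname{ev}}
\numberwithin{equation}{section}

\begin{document}

\title[Evaluation maps and stable sheaves on a K3 surface]
{An application of evaluation maps to the moduli of stable sheaves
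on a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a complex projective K3 surface and $\omega \in H^4(X,\Z)$ the class
of a point. A coherent sheaf $E$ on $X$ has the Mukai vector
$v(E):=\ch(E)(1+\omega)$. Given an ample divisor $L$, the Gieseker stable sheaves
with $v(E)=v$ form a moduli space $M_L(v)$.

In rank 1 this space is a Hilbert scheme of points, whose second cohomology was
determined by Beauville \cite{B}. After the work of Mukai \cite{Mu1}, \cite{Mu2},
G\"ottsche and Huybrechts \cite{G-H}, O'Grady \cite{O} and Huybrechts \cite{H1},
Yoshioka \cite{Y1} obtained the theorem below under the assumption
$\langle v^2 \rangle/2>r^2$. He removed that assumption in \cite{Y2}, \cite{Y3}.
The purpose of this note is to give a short proof.

\begin{thm}\label{thm:main}
Assume that $v=r+\xi+a\omega$, $\xi \in \NS(X)$, is primitive, that $r>0$ and
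$\langle v^2 \rangle>0$, and that $L$ is a general ample divisor. Then $M_L(v)$
is deformation equivalent to $\Hilb_X^{\langle v^2 \rangle/2+1}$, and Mukai's
homomorphism
$$
\theta_v:v^{\perp} \longrightarrow H^2(M_L(v),\Z)
$$
is a bijective Hodge isometry with respect to Beauville's form.
\end{thm}

The proof in \cite{Y1} needs the existence of exceptional bundles, the geometry of
Brill--Noether strata, a dimension estimate for sheaves which are not
$\mu$-stable, and Huybrechts' theorem on birational symplectic manifolds. Yoshioka
later showed that Fourier--Mukai transforms preserve stability asymptotically
\cite{Y4}, \cite{Y5}, so that birational maps can be replaced by isomorphisms. The
most elementary version of this method that we know is by Perego and Rapagnetta
\cite[sect.~2]{P-R}; it takes the non-emptiness and the irreducibility of $M_L(v)$
as inputs. Another proof, by Bottini \cite{Bo}, is based on Bridgeland stability
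in families and on wall-crossing.

We keep the plan of Yoshioka and of Perego and Rapagnetta, which is to alternate
deformations of $X$ with the reflection by $\cO_X$. The simplification comes from
the range in which we reflect. For $\Pic(X)=\Z H$ and $v=r+dH+a\omega$, the
asymptotic results concern large $d$. We fix $d$ and make $(H^2)$ large instead.
The numerical condition is then symmetric in $r$ and $a$, and one lemma on the
evaluation map (Lemma \ref{lem:key}) gives vanishing of cohomology, global
generation and stability, for the reflection and for its inverse. The degree
$(H^2)$ is changed by means of a single lattice of rank 2
(Proposition \ref{prop:deform}). Derived categories, birational maps and elliptic
surfaces do not appear. Neither the non-emptiness nor the irreducibility of any
moduli space of rank $\geq 2$ is assumed. The results which we quote are listed
in section \ref{subsect:facts}.

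\section{Preliminaries}

\subsection{Notation}

Stability means Gieseker stability, and $\mu$-stability means slope stability.
The projection $S \times X \to S$ is written $p$, and $[x]_1$ is the $H^2$-component
of a cohomology class $x$. For $x=r+\xi+a\omega \in H^*(X,\Z)$ we put
$x^{\vee}:=r-\xi+a\omega$. The Mukai pairing is
$\langle x,y \rangle:=-\int_X x^{\vee}y$, so that
$\langle x^2 \rangle=(\xi^2)-2ra$. If $v(E)=r+\xi+a\omega$, then $\chi(E)=r+a$.

Take a quasi-universal family $\mathcal{E}$ on $M_L(v) \times X$, and let $\rho$
be its similitude \cite[Thm.~A.5]{Mu2}. For $x \in v^{\perp} \subset H^*(X,\Z)$,
the class
\begin{equation}\label{eq:theta}
\theta_v(x):=\frac{1}{\rho}\,[p_*(\ch(\mathcal{E})(1+\omega)x^{\vee})]_1
\in H^2(M_L(v),\Q)
\end{equation}
is independent of $\mathcal{E}$. Since $\ch(\mathcal{E})$ is algebraic, $\theta_v$
is compatible with Hodge structures.

\subsection{Standard facts}\label{subsect:facts}

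Let $v$ be a primitive Mukai vector of rank $r>0$.

\smallskip
(A) \emph{Chambers} (\cite[sect.~4.C]{H-L}, \cite[sect.~2]{P-R}).
We put $\beta:=r^2(\langle v^2 \rangle+2r^2)/4$. The walls are the hyperplanes
$D^{\perp}$ with $D \in \NS(X)$ and $-\beta \leq (D^2)<0$. They are locally finite
in the ample cone and cut it into open cones, the chambers. We call $L$ general if
it lies in a chamber. In that case every semi-stable sheaf of Mukai vector $v$ is
stable, stability depends only on the chamber, and it is preserved by tensoring
with line bundles.

\smallskip
(B) \emph{Smoothness} (\cite{Mu1}, in particular Thm.~1.17;
\cite[sects.~4.3, 4.6]{H-L}).
A simple sheaf $F$ satisfies $\langle v(F)^2 \rangle \geq -2$. Let
$(\mathcal{X},\mathcal{H}) \to T$ be a family of polarized K3 surfaces over a smooth
curve. The relative moduli space of semi-stable sheaves of Mukai vector
$r+d\mathcal{H}_t+a\omega$ is projective over $T$. Its stable locus is open, is
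smooth over $T$, and carries a quasi-universal family.

\smallskip
(C) \emph{K3 surfaces} (\cite[Chs.~5, 6, 8, 14]{H2}).
Any two K3 surfaces with primitive polarizations of the same degree are fibers of
a polarized family over a smooth connected curve. Let $\Lambda$ be an even lattice
of signature $(1,0)$ or $(1,1)$. From
$\{x \in \Lambda \otimes \mathbb{R} \mid (x^2)>0\}$ remove all $D^{\perp}$ with
$D \in \Lambda$, $(D^2)=-2$, and choose a connected component of the rest. Then
there is a projective K3 surface with Picard lattice $\Lambda$ whose ample cone is
this component.

\smallskip
(D) \emph{Hilbert schemes} (\cite{B}).
For $n \geq 2$, $\Hilb_X^n$ is an irreducible symplectic manifold whose deformation
class is independent of $X$. Let $\mathcal{Z}$ be the universal subscheme, and put
$i(\alpha):=p_*([\mathcal{Z}]\alpha)$ and $\delta:=-c_1(p_*\cO_{\mathcal{Z}})$. Then
$i$ is an isometric embedding, $(\delta^2)=-2(n-1)$, and $H^2(\Hilb_X^n,\Z)$ is the
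orthogonal sum of $i(H^2(X,\Z))$ and $\Z\delta$. In a smooth projective family over a
connected base with one irreducible symplectic fiber, all fibers are irreducible
symplectic and Beauville's form is locally constant.

\subsection{Triples}

From now on an integer $n \geq 2$ is fixed.

\begin{defn}
A \emph{triple} $(X,L,v)$ consists of a projective K3 surface, a general ample
divisor, and a primitive Mukai vector of positive rank with
$\langle v^2 \rangle=2n-2$. It is \emph{good} if $M_L(v)$ is deformation equivalent
to $\Hilb_X^n$ and $\theta_v$ maps $v^{\perp}$ isometrically onto $H^2(M_L(v),\Z)$.
We join two triples by $\sim$ if both are good or neither is. A triple
$(X,H,r+dH+a\omega)$ with $H$ primitive and $d \neq 0$ is said to be of
\emph{type} $[r,d,a]$.
\end{defn}

Theorem \ref{thm:main} says that every triple is good.

\begin{lem}\label{lem:basic}
$(1)$ If $L'$ is in the chamber of $L$ and $N \in \Pic(X)$, then
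$(X,L,v) \sim (X,L',v\ch(N))$.

$(2)$ Any two triples of the same type are related by $\sim$. If a type occurs,
then it occurs on a surface with $\Pic(X)=\Z H$.

$(3)$ Triples of rank $1$ are good.
\end{lem}

\begin{proof}
(1) By (A), $E \mapsto E \otimes N$ identifies the two moduli spaces, and
\eqref{eq:theta} gives $\theta_{v\ch(N)}(x\ch(N))=\theta_v(x)$.

(2) The type determines $(H^2)$, because $d^2(H^2)=2(n-1+ra)$. So (C) gives the second
claim, and it also gives a family over a curve $T$ containing the two polarized
surfaces. The points of $T$ over which there is a properly semi-stable sheaf form a
closed subset, which misses our two points. We remove it. By (B), the relative moduli
space is then smooth and projective over a connected curve, and \eqref{eq:theta} defines
a homomorphism of local systems. Hence if one fiber is good, so are all.

(3) By (1), we may take $v=1-(n-1)\omega$, $M_L(v)=\Hilb_X^n$ and
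$\mathcal{E}=I_{\mathcal{Z}}$. Then $v^{\perp}$ is the orthogonal sum of $H^2(X,\Z)$ and
$\Z u$, where $u:=1+(n-1)\omega$ has square $-2(n-1)$. On $H^2(X,\Z)$ we have
$\theta_v=i$. Since $c_1(I_{\mathcal{Z}})=0$, the Grothendieck--Riemann--Roch theorem gives
$\theta_v(u)=c_1(p_!I_{\mathcal{Z}})=\delta$. Now apply (D).
\end{proof}

In view of (2), we also use $\sim$ between types.

\section{Fundamental lemma}\label{sect:key}

In this section $\Pic(X)=\Z H$, with $H$ ample and $(H^2)=2h$. For a sheaf $F$ we write
$$
v(F)=\rk F+(\deg F)H+e(F)\omega, \qquad \mu(F):=\deg F/\rk F .
$$
Thus $e(F)=\chi(F)-\rk F$. Let $r,d,a$ be positive integers such that
\begin{equation}\label{eq:cond}
hd^2-ra=n-1, \qquad r+a \geq nd^2 .
\end{equation}
The first condition says that $v:=r+dH+a\omega$ has $\langle v^2 \rangle=2n-2$.
Both conditions are symmetric in $r$ and $a$.

We begin with a counterpart of the inequalities in \cite[sect.~4.1]{Y4}.

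\begin{lem}\label{lem:num}
If $G$ is a $\mu$-stable sheaf with $0<\deg G \leq d$ and $\mu(G)<d/r$, then
$e(G) \leq (a/d)\deg G$.
\end{lem}

\begin{proof}
Write $v(G)=r_1+d_1H+a_1\omega$. We have $dr_1 \geq rd_1+1$, and
$r_1a_1 \leq hd_1^2+1$ since $G$ is simple. If the claim fails, then
$da_1 \geq ad_1+1$, and so
$$
(rd_1+1)(ad_1+1) \leq d^2(hd_1^2+1)=(ra+n-1)d_1^2+d^2 .
$$
This gives $(r+a)d_1<(n-1)d_1^2+d^2 \leq nd^2$, contrary to \eqref{eq:cond}.
\end{proof}

\begin{lem}\label{lem:key}
Let $E$ be a semi-stable sheaf with $v(E)=v$. Then $H^1(E)=H^2(E)=0$, the map
$\ev:H^0(E) \otimes \cO_X \to E$ is surjective outside a finite set, and
$K:=\ker(\ev)$ is a $\mu$-semi-stable vector bundle of rank $a$ and degree $-d$.
\end{lem}

\begin{proof}
Put $V:=H^0(E)$. As $\mu(E)>0$, we have $H^2(E)=0$, and hence
$\dim V=r+a+h^1(E)$. The image $I$ of $\ev$ has rank at most $r$ and degree at most $d$.
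Therefore
\begin{equation}\label{eq:K}
\rk K=a+h^1(E)+(r-\rk I) \geq a, \qquad \deg K=-\deg I \geq -d .
\end{equation}
Moreover $H^0(K)=0$, and $K$ is reflexive, hence locally free. Let $F \subset K$ be the
first step of the Harder--Narasimhan filtration for the slope. It suffices to prove
\begin{equation}\label{eq:goal}
\mu(F) \leq -d/a .
\end{equation}
Indeed \eqref{eq:K} gives $\mu(F) \geq \mu(K) \geq -d/a$. So \eqref{eq:goal} forces $F=K$ and
equality in both parts of \eqref{eq:K}, which means that $h^1(E)=0$, $\rk I=r$ and
$\deg I=d$.

We first construct an auxiliary sheaf $Q$. Put $U:=\Hom(F,\cO_X)^{\vee} \cong H^2(F)$. The
inclusion $F \subset V \otimes \cO_X$ is the composition of the canonical map
$F \to U \otimes \cO_X$ and a map induced by a linear map $\lambda:U \to V$. Thus we have a
commutative diagram with exact rows
$$
\begin{CD}
0 @>>> F @>>> U \otimes \cO_X @>>> Q @>>> 0\\
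@. @VVV @VV{\lambda}V @VV{\phi}V @.\\
0 @>>> K @>>> V \otimes \cO_X @>{\ev}>> E, @.
\end{CD}
$$
and the snake lemma gives an exact sequence
$$
0 \to \ker\lambda \otimes \cO_X \to \ker\phi \to K/F .
$$
The sheaf $K/F$ is torsion free, and its non-zero subsheaves have slope less than
$\mu(F) \leq 0$. Hence $\ker\phi$ is torsion free and has no subsheaf of positive degree. In
particular $Q$ is torsion free. From $\deg(K/F) \leq 0$ and $H^0(F)=0$ we get
\begin{equation}\label{eq:Q}
\begin{split}
\deg Q&=-\deg F \leq -\deg K \leq d,\\
e(Q)&=h^2(F)-e(F) \geq \chi(F)-e(F)=\rk F .
\end{split}
\end{equation}

We next show that the Harder--Narasimhan slopes of $Q$ lie in $(0,d/r]$. By construction, $Q$
is globally generated and $\Hom(Q,\cO_X)=0$. A globally generated torsion free sheaf of degree
$\leq 0$ is a trivial bundle, as one sees from the determinant of a generically independent
set of sections. So all the slopes are positive. If $0 \neq G \subset Q$ and $\mu(G) \geq d/r$,
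then $\deg(G \cap \ker\phi) \leq 0$ and the semi-stability of $E$ give
$$
\deg\phi(G) \geq \deg G \geq \frac{d}{r}\rk G \geq \frac{d}{r}\rk\phi(G) \geq \deg\phi(G).
$$
Hence $\mu(G)=d/r$, and $\phi$ embeds $G$ into $E$.

Let $Q_0$ be the step of slope $d/r$ in the Harder--Narasimhan filtration of $Q$, or $0$ if there
is none. Since $Q_0$ embeds into the semi-stable sheaf $E$, we have
$e(Q_0) \leq (a/r)\rk Q_0=(a/d)\deg Q_0$. The quotient $Q/Q_0$ is filtered by $\mu$-stable sheaves
with slopes in $(0,d/r)$. Their degrees are positive with sum at most $d$, so
Lemma \ref{lem:num} applies to each of them. Adding the inequalities and using \eqref{eq:Q}, we obtain
$$
\rk F \leq e(Q) \leq \frac{a}{d}\deg Q=-\frac{a}{d}\deg F .
$$
This is \eqref{eq:goal}.
\end{proof}

\begin{rem}
Forming $Q$ is the elementary substitute for applying the inverse Fourier--Mukai transform to a
destabilizing subsheaf, as is done in \cite{Y4}. For $d=1$ the reflection is studied in
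\cite{Ma}. On an arbitrary surface, the stability of $K$ after a sufficiently positive twist of $E$
is proved in \cite{E-L-M} for line bundles and in \cite{Sy} for stable sheaves. We shall need
Lemma \ref{lem:key} also for sheaves of large rank and slope close to $0$.
\end{rem}

\section{Moduli of stable sheaves}

\subsection{Reflection}

We keep the notation of section \ref{sect:key}. Put $v_0:=v(\cO_X)=1+\omega$ and
$R(x):=x+\langle x,v_0 \rangle v_0$. Then $R$ is an isometric involution of $H^*(X,\Z)$, and
$$
w:=-R(v)=(r+a)v_0-v=a-dH+r\omega .
$$

\begin{prop}\label{prop:refl}
Assume that $a>nd^2$ and $\gcd(a,d)=1$. Then $E \mapsto \ker(\ev)$ is an isomorphism
$M_H(v) \to M_H(w)$, under which $\theta_w=\theta_v \circ (-R)$. In particular
$[r,d,a] \sim [a,-d,r]$.
\end{prop}

\begin{proof}
A $\mu$-semi-stable sheaf $G$ of rank $a$ and degree $-d$ is $\mu$-stable. So
$-2 \leq \langle v(G)^2 \rangle=2n-2-2a(e(G)-r)$, and $a>n$ gives
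\begin{equation}\label{eq:max}
e(G) \leq r .
\end{equation}

Let $E \in M_H(v)$. By Lemma \ref{lem:key}, $K=\ker(\ev)$ is such a sheaf, and $e(K)-r$ is the length
of $\coker(\ev)$. Hence $\ev$ is surjective and $K \in M_H(w)$:
\begin{equation}\label{eq:seq}
0 \to K \to H^0(E) \otimes \cO_X \to E \to 0 .
\end{equation}
By Serre duality $\Hom(E,\cO_X)=\Ext^1(E,\cO_X)=0$. So $H^0(E)=H^0(K^{\vee})^{\vee}$, and $E$ is recovered
as the cokernel of the canonical map
$$
\kappa:K \to H^0(K^{\vee})^{\vee} \otimes \cO_X .
$$

Conversely, let $K$ be any element of $M_H(w)$. Applying \eqref{eq:max} to $K^{\vee\vee}$, we see that $K$ is
locally free. Then $K^{\vee}$ is $\mu$-stable of Mukai vector $a+dH+r\omega$, and Lemma \ref{lem:key} applies to it
with $r$ and $a$ exchanged. Since $\kappa$ is dual to the evaluation map of $K^{\vee}$, it is injective, and
$E:=\coker\kappa$ has $v(E)=v$ and agrees with a $\mu$-semi-stable vector bundle outside a finite set. Having a
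locally free resolution of length 1, $E$ contains no non-zero subsheaf of finite length. Thus $E$ is torsion
free and $\mu$-semi-stable. The lemma and Serre duality also give $H^0(K)=H^1(K)=0$, so the sequence defining $E$
is \eqref{eq:seq}.

We check that $E$ is stable. Let $F \subset E$ be a subsheaf of slope $d/r$, and let $K' \subset K$ be the kernel of
$H^0(F) \otimes \cO_X \to F$. As $F$ is $\mu$-semi-stable of positive slope, we have $H^2(F)=0$ and
$-\deg K' \leq \deg F$. By the $\mu$-stability of $K$,
$$
e(F) \leq h^0(F)-\rk F \leq \rk K' \leq -\frac{a}{d}\deg K' \leq \frac{a}{d}\deg F=\frac{a}{r}\rk F .
$$
Hence $E$ is semi-stable, and it is stable because $v$ is primitive.

The two constructions are inverse to each other. They can be carried out in flat families, since $E$ and
$K^{\vee}$ have no higher cohomology. Therefore $M_H(v) \cong M_H(w)$.

Finally, let $\mathcal{E}$ be a quasi-universal family for $M_H(v)$ of similitude $\rho$. Then
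$\mathcal{V}:=p_*\mathcal{E}$ is a vector bundle, and $\ker(p^*\mathcal{V} \to \mathcal{E})$ is a quasi-universal family
for $M_H(w)$ of the same similitude. Let $\Theta(x)$ be the right hand side of \eqref{eq:theta} for an arbitrary
$x \in H^*(X,\Z)$. The Grothendieck--Riemann--Roch theorem gives $\Theta(v_0)=c_1(\mathcal{V})/\rho$. So for
$x \in w^{\perp}$,
$$
\theta_w(x)=-\langle x,v_0 \rangle\frac{c_1(\mathcal{V})}{\rho}-\Theta(x)=\Theta(-R(x))=\theta_v(-R(x)).
$$
\end{proof}

\subsection{Change of the degree}

The Picard number of $X$ is now arbitrary. The next statement is a form of the deformation result in \cite{Y1},
which goes back to \cite{G-H} and \cite{O}. In place of the elliptic surfaces used in \cite{Y1}, we take a lattice in
which no wall separates the two polarizations that concern us.

\begin{prop}\label{prop:deform}
Let $(X,L,r+\xi+a\omega)$ be a triple and $l$ the largest integer dividing $r+\xi$. For every positive integer
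$b \equiv a \pmod l$, the type $[r,l,b]$ occurs and
$$
(X,L,r+\xi+a\omega) \sim [r,l,b].
$$
\end{prop}

\begin{proof}
Tensoring with $\cO_X(jL)$ replaces $\xi$ by $\xi+rjL$ and does not change $r$, $l$ or the class of $a$ modulo $l$. For
$j \gg 0$, $\xi+rjL$ lies in the chamber of $L$. By Lemma \ref{lem:basic} (1), we may therefore assume that the triple is
of type $[r,d,a]$ with $d>0$. Then $l=\gcd(r,d)$. Let $2h$ be the degree of its polarization.

Since $l$ divides $b-a$, the equation $dm+rk=b-a$ has integral solutions $(m,k)$ with $m$ arbitrarily large. We
define an even lattice $\Lambda=\Z H \oplus \Z N$ and a primitive vector $H' \in \Lambda$ by
$$
(H^2)=2h, \quad (H,N)=m, \quad (N^2)=2k, \qquad H':=\frac{dH+rN}{l}.
$$
The number $2h':=({H'}^2)=2(n-1+rb)/l^2$ is positive and independent of $m$, whereas $c:=(H,H')=(2dh+rm)/l$ tends
to infinity with $m$. With $\beta$ as in (A), we choose $m$ so that
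\begin{equation}\label{eq:c}
c>2h+2h'+r^2(\beta+2).
\end{equation}
Then $c^2>4hh'$, so $\Lambda$ has signature $(1,1)$.

Suppose that $D \in \Lambda$ has $(D^2)<0$ and is orthogonal to a point $P$ of the segment from $H$ to $H'$. Write
$rD=sH-tH'$ with $s,t \in \Z$. Both $(H,P)$ and $(H',P)$ are positive, so after a change of the sign of $D$ we have
$s,t \geq 1$. Put
$$
x:=r(D,H)=2hs-ct, \qquad y:=r(D,H')=cs-2h't .
$$
We have $xy \leq 0$ and $sx-ty=r^2(D^2)<0$, whence $x \leq 0 \leq y$. By \eqref{eq:c},
$$
-r^2(D^2)=ty-sx \geq y-x=(c-2h)s+(c-2h')t>r^2(\beta+2).
$$
Thus the segment meets no $D^{\perp}$ with $-\beta-2 \leq (D^2)<0$.

By (C), there is a K3 surface $Y$ with $\Pic(Y)=\Lambda$ whose ample cone contains the segment, and the segment lies
in one chamber. On $Y$ we have
$$
(r+dH+a\omega)\ch(N)=r+lH'+b\omega .
$$
So Lemma \ref{lem:basic} (1) gives $(Y,H,r+dH+a\omega) \sim (Y,H',r+lH'+b\omega)$. These triples are of types $[r,d,a]$ and
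$[r,l,b]$, and Lemma \ref{lem:basic} (2) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $n:=\langle v^2 \rangle/2+1$, and let $l$ be the largest integer dividing $r+\xi$. We choose $b>nl^2$ with
$b \equiv a \pmod l$. Since $v$ is primitive, $\gcd(b,l)=1$. Then
$$
(X,L,v) \sim [r,l,b] \sim [b,-l,r] \sim [b,1,1].
$$
Here the first and the last steps are Proposition \ref{prop:deform}. The middle step is Proposition \ref{prop:refl}, applied
on a surface of Picard number 1 (Lemma \ref{lem:basic} (2)). The type $[1,1,b]$ occurs in degree $2(n-1+b)$, and
Propositions \ref{prop:refl} and \ref{prop:deform} give in the same way
$$
[1,1,b] \sim [b,-1,1] \sim [b,1,1].
$$
By Lemma \ref{lem:basic} (3), triples of type $[1,1,b]$ are good. Hence $(X,L,v)$ is good. \qed

\end{document}
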